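\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\diff}{\mathtt{Diff}}
\newcommand{\topo}{\mathtt{Top}}
\newcommand{\cat}{\mathcal C}
\newcommand{\mcg}{\mathrm{MCG}}
\newcommand{\esg}{\mathscr E}

\begin{document}

\title{Completeness of the spin obstruction to\\ codimension-two homeomorphism extensions}
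\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A smooth embedding of a closed oriented $p$-manifold $M$ in $\RR^{p+2}$ induces a spin structure on $M$. Ding, Liu, Wang and Yao showed that it is fixed by every diffeomorphism that extends over $\RR^{p+2}$. We prove a converse for all $3$-manifolds: each spin structure on a closed oriented $3$-manifold is induced by an embedding in $\RR^5$ whose extendable subgroup, smooth or topological, is exactly its stabilizer. Hence a group of mapping classes extends over some embedding if and only if it fixes a spin structure.

For every $p\geq4$ the converse fails: there is a diffeomorphism of a hypersurface of $\RR^{p+1}$ which fixes all spin structures, but no nonzero power of which extends over any embedding in $\RR^{p+2}$. Thus the spin obstruction is complete precisely for $p\leq 3$.
\end{abstract}

\section{Introduction}

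Which symmetries of a codimension-two submanifold come from the surrounding Euclidean space? Throughout, $M$ is a connected, oriented, closed smooth $p$-manifold, and embeddings are smooth. For $\cat=\diff$ or $\topo$, write $\mcg_\cat(M)$ for the group of isotopy classes of orientation-preserving $\cat$-homeomorphisms of $M$. The \emph{extendable subgroup} $\esg_\cat(\imath)$ of an embedding $\imath:M\hookrightarrow\RR^{p+2}$ consists of the classes $[\tau]$ such that
$$\imath\circ\tau=\tilde\tau\circ\imath$$
for some orientation-preserving $\cat$-homeomorphism $\tilde\tau$ of $\RR^{p+2}$. For $p\leq3$ the two mapping class groups agree (cf.\ \cite{Ce}), and we write $\mcg(M)$.

Ding, Liu, Wang and Yao \cite{DLWY} found a constraint valid for all $M$ and $\imath$. A Seifert hypersurface inherits a spin structure from $\RR^{p+2}$, and its restriction $\imath^\sharp(\varsigma^{p+2})$ to $M$ depends only on $\imath$. By \cite[Proposition 1.1]{DLWY}, it is fixed by every diffeomorphism whose class lies in $\esg_\topo(\imath)$. There is no other constraint for unknotted surfaces, by theorems of Montesinos \cite{Mo} and Hirose \cite{Hi}, nor for unknotted tori in the topological category \cite[Theorem 1.5]{DLWY}. A general manifold has no unknotted model, and one might expect further obstructions from its linking form or its fundamental group. Our main result is that in dimension three there are none.

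\begin{theorem}\label{main}
For every connected, oriented, closed $3$-manifold $M$ and every spin structure $\sigma$ on $M$, there is an embedding $\imath:M\hookrightarrow\RR^5$ with $\imath^\sharp(\varsigma^5)=\sigma$ and
$$\esg_\diff(\imath)=\esg_\topo(\imath)=\{[\tau]\in\mcg(M)\mid\tau^*\sigma=\sigma\}.$$
Every orientation-preserving diffeomorphism fixing $\sigma$ extends to the final map of a compactly supported smooth isotopy of $\RR^5$ starting at the identity. Moreover, $\imath$ may be chosen regularly homotopic to any given embedding which induces $\sigma$.
\end{theorem}

This determines, for every $3$-manifold, how many mapping classes can extend.

\begin{cor}\label{complete}
Let $p=3$, and let $\cat$ be $\diff$ or $\topo$.
\begin{enumerate}
\item A subgroup of $\mcg(M)$ lies in $\esg_\cat(\imath)$ for some embedding $\imath$ if and only if it fixes a spin structure.
\item A diffeomorphism extends over some embedding as above if and only if its mapping torus is spin.
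\item The least value of $[\mcg(M):\esg_\cat(\imath)]$ over all embeddings is the least size of an $\mcg(M)$-orbit of spin structures.
\end{enumerate}
\end{cor}

\begin{cor}\label{examples}
The least index is $1$ for every mod $2$ homology $3$-sphere and for $T^3$. It is $2^g$ for $\#^g(S^1\times S^2)$. It is $2^{2g-1}-2^{g-1}$ for $F_g\times S^1$, where $F_g$ is the closed oriented surface of genus $g\geq2$.
\end{cor}

In particular \cite[Conjecture 1.10]{DLWY}, which predicts a proper extendable subgroup for every embedded torus, does not hold for $p=3$.

\begin{remark}
Surfaces with many extendable classes have been studied extensively; see \cite{HY}, and \cite{LL} for recent work. For $3$-manifolds in $S^5$ the closest results known to us are those of Saeki, who classified simple knotted homology spheres by Seifert matrices \cite{Sa1} and gave isotopy criteria for simple fibered knots \cite{Sa2}. Spin structures also enter the concordance theory of Blanl{\oe}il and Saeki \cite{BS}. The three geometric lemmas of Section \ref{Sec-criterion} adapt the methods of Levine \cite{Le} and Saeki to parametrized embeddings. The new point is the existence of a \emph{single} Seifert form compatible with \emph{all} automorphisms of $H_1(M)$ that preserve the quadratic linking form. We obtain these automorphisms partly from isometries of the Seifert form, and partly from S-equivalences of the form with itself, in the spirit of Trotter \cite{Tr}.
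\end{remark}

Theorem \ref{main} has no analogue in higher dimensions, even up to finite index.

\begin{theorem}\label{high}
For every $p\geq4$ there are a closed hypersurface $M\subset\RR^{p+1}$ and an orientation-preserving diffeomorphism $\tau$ of $M$, fixing every spin structure, such that $[\tau^k]\notin\esg_\topo(\imath)$ for all $k\neq0$ and all embeddings $\imath:M\hookrightarrow\RR^{p+2}$. In particular $\esg_\topo(\imath)$ always has infinite index.
\end{theorem}

Together with the Montesinos--Hirose theorem, these results show that the spin obstruction is complete for all $p$-manifolds if and only if $p\leq3$. We do not determine which smaller subgroups occur as $\esg_\cat(\imath)$ when $p=3$, nor a complete set of obstructions when $p\geq4$.

Section \ref{Sec-prelim} collects facts on lattices and introduces full Seifert forms. Section \ref{Sec-criterion} shows that a full form yields an embedding over which the spin stabilizer extends, and Section \ref{Sec-full} constructs full forms. Theorem \ref{main} and its corollaries are proved in Section \ref{Sec-three}, and Theorem \ref{high} in Section \ref{Sec-high}.

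\section{Seifert form preliminaries}\label{Sec-prelim}

A \emph{lattice} is a finitely generated free abelian group $L$ with an even symmetric bilinear form $Q$, possibly degenerate. Its isometry group is $\Or(L)$. Put
$$D(L)=\mathrm{coker}(Q:L\to L^*).$$
An isometry $g$ induces an automorphism $\bar g$ of $D(L)$. We write $U$ for the hyperbolic plane, with basis $a,b$ satisfying $Q(a,a)=Q(b,b)=0$ and $Q(a,b)=1$. We identify $D(L\oplus U)$ with $D(L)$.

If $L$ is nondegenerate, that is $\det Q\neq0$, then $D(L)=L^\#/L$, where $L^\#\subset L\otimes\QQ$ is the dual lattice. This finite group carries the \emph{discriminant form} $q(v)=\frac12Q(v,v)\bmod\ZZ$. For a prime $\ell$, its $\ell$-primary component is the discriminant form of $L_\ell=L\otimes\ZZ_\ell$; here and below $\ZZ_\ell$ denotes the $\ell$-adic integers. A general lattice is $R\oplus L'$, with $R$ its radical and $L'$ nondegenerate. Then $D(L)=R^*\oplus D(L')$, and $q$ is defined on the torsion subgroup. In either case $\Or(D(L))$ denotes the group of automorphisms preserving $q$.

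We use the following known facts about nondegenerate lattices.
\begin{enumerate}
\item[(L1)] Every nonsingular $\QQ/\ZZ$-valued quadratic form on a finite abelian group is a discriminant form \cite{Wa}. The discriminant form determines the signature modulo $8$ \cite[Theorem 1.3.3]{Ni}.
\item[(L2)] If $L$ has $U$ as an orthogonal summand, then $L$ is determined by its rank, signature and discriminant form, and $\Or(L)\to\Or(D(L))$ is onto \cite[Corollary 1.13.3, Theorem 1.14.2]{Ni}.
\item[(L3)] For an even lattice $K$ over $\ZZ_\ell$, the map $\Or(K)\to\Or(D(K))$ is onto \cite[Theorem 1.9.5, Corollary 1.9.6]{Ni}. If $\ell$ is odd, $\Or(K)$ is generated by reflections \cite[92:4]{OM}.
\end{enumerate}

A \emph{Seifert form} on $L$ is an integral bilinear form $A$ with $A+A^t=Q$. Every lattice has one. An \emph{enlargement} of $A$ is a Seifert form $A^+$ on $L\oplus U$ which restricts to $A$ and satisfies $A^+(a,\cdot)=0$ or $A^+(\cdot,a)=0$.

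\begin{definition}\label{full}
Let $A$ be a Seifert form on a nondegenerate lattice $L$. A vector $e\in L_\ell$ is \emph{admissible} if $A(e,e)$ is nonzero and divides both $A(e,v)$ and $A(v,e)$ in $\ZZ_\ell$, for every $v\in L_\ell$. The reflection
$$r_e(v)=v-\frac{Q(v,e)}{A(e,e)}\,e$$
then lies in $\Or(L_\ell)$. Let $\bar r_e\in\Or(D(L))$ act as $r_e$ on the $\ell$-primary component and trivially on the others.

Let $\Gamma(A)\leq\Or(D(L))$ be generated by the elements $\bar r_e$, for all primes and all admissible vectors, and the elements $\bar g$, for all isometries $g$ of $A$. We call $A$ \emph{full} if $\Gamma(A)=\Or(D(L))$.
\end{definition}

Clearly $\Gamma(A\oplus A')\supset\Gamma(A)\times\Gamma(A')$. So an orthogonal sum of full forms whose discriminant groups have coprime orders is full. In particular, adding a Seifert form on a unimodular lattice preserves fullness.

The reflection $r_e$ need not preserve $A$, nor be defined over $\ZZ$. The next lemma shows that one enlargement makes up for both defects.

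\begin{lemma}\label{twoEnlargements}
If $e$ is admissible for $A$, then there are enlargements $A_1,A_2$ of $A$ and an isometry $k\in\Or(L\oplus U)$ with $A_2=k^*A_1$ and $\bar k=\bar r_e$.
\end{lemma}

\begin{proof}
Admissibility is an open condition and $\bar r_e$ is locally constant in $e$, so we may take $e\in L$. Write $A(e,e)=nu$, with $n$ a power of $\ell$ and $u$ prime to $\ell$. Choose integers $u',n'$ with $uu'+nn'=1$. Since $n$ divides $A(e,L)$ and $A(L,e)$, we have $e/n\in L^\#$. For $v\in L^\#$,
\begin{equation}\label{reflection}
\bar r_e(v)=v-\frac{u'Q(v,e)}{n}\,e\pmod L.
\end{equation}
Indeed, this agrees with $r_e$ on the $\ell$-primary component, and on the other components $Q(v,e/n)$ is an integer.

On $\tilde L=L\oplus\ZZ x\oplus\ZZ y$ define
$$\tilde A(v+\alpha x+\beta y,\;v'+\alpha'x+\beta'y)=A(v,v')-\frac{A(v,e)}{n}\,\alpha'+\alpha\beta',$$
and put $\tilde Q=\tilde A+\tilde A^t$ and $z=e+nx$. Then
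$$\tilde A(y,\cdot)=0,\qquad\tilde A(\cdot,z)=0,\qquad\tilde Q(z,v+\alpha x+\beta y)=A(e,v)-u\alpha+n\beta.$$
Define $j_1,j_2:L\oplus U\to\tilde L$ by
\begin{align*}
j_1(v)&=v+\tfrac{A(v,e)}{n}y,& j_1(a)&=y,& j_1(b)&=x,\\
j_2(v)&=v-\tfrac{A(e,v)}{n}y-\tfrac{u'Q(v,e)}{n}z,& j_2(a)&=z,& j_2(b)&=-u'x+n'y+u'n'z.
\end{align*}
The map $j_1$ is a bijective isometry onto $(\tilde L,\tilde Q)$, and $j_1^*\tilde A$ restricts to $A$ on $L$.

For $j_2$, the vectors $z$ and $j_2(b)$ are isotropic and have product $uu'+nn'=1$. The vector $v^\circ=v-\frac{A(e,v)}{n}y$ satisfies
$$\tilde Q(v^\circ,z)=0,\qquad\tilde Q(v^\circ,j_2(b))=\frac{u'Q(v,e)}{n}.$$
So $j_2(v)$ is orthogonal to both $z$ and $j_2(b)$. As $\tilde A(\cdot,z)=0$ and $\tilde A(z,w^\circ)=\tilde Q(z,w^\circ)=0$, we also have
$$\tilde A(j_2v,j_2w)=\tilde A(v^\circ,w^\circ)=A(v,w)\qquad(v,w\in L).$$
Thus $j_2$ preserves the symmetric forms. It is bijective because both lattices have the same nonzero determinant.

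Hence $A_i=j_i^*\tilde A$ are enlargements of $A$, and $k=j_1^{-1}j_2$ satisfies $A_2=k^*A_1$. The $L$-component of $j_1^{-1}$ is the projection killing $x$ and $y$. So the $L$-component of $k(v)$ is $v-\frac{u'Q(v,e)}{n}e$, and $\bar k=\bar r_e$ by \eqref{reflection}.
\end{proof}

\section{An extension criterion}\label{Sec-criterion}

An \emph{even $2$-handlebody} is an oriented smooth $4$-manifold $W$ obtained from $D^4$ by attaching $2$-handles with even framings. It has a unique spin structure, whose restriction to $M=\partial W$ we call $\sigma$. The intersection form makes $H_2(W)$ a lattice, with radical $H_2(M)$ and with $D(H_2(W))=H_1(M)$.

An embedding $j:W\hookrightarrow\RR^5$ has the Seifert form $A(v,w)=\lk(j(v)^+,j(w))$. Here $+$ is the positive push-off, and the sign of $\lk$ is chosen so that $A+A^t$ is the intersection form. The embedding $j|_M$ induces $\sigma$, since $j(W)$ is a Seifert hypersurface for it. We write $\simeq$ for smooth isotopy of parametrized embeddings.

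\begin{lemma}\label{unique}
Every Seifert form on $H_2(W)$ is realized by an embedding $W\hookrightarrow\RR^5$, unique up to isotopy.
\end{lemma}

\begin{proof}
An embedding of $W$ thickens to an orientation-preserving embedding $j$ of $N=W\times[-1,1]$. Circles in $S^4$ are unlinked and $W$ is spin, so $N$ is a boundary connected sum of copies of $S^2\times D^3$. Let $S_1,\dots,S_m$ be their cores, representing a basis $v_1,\dots,v_m$ of $H_2(W)$. For $s<t$, the difference $A(v_s,v_t)-\lk(jS_s,jS_t)$ is computed by intersection numbers inside $N$, so it does not depend on $j$. A Seifert form is freely determined by its entries with $s<t$. It therefore suffices to show that orientation-preserving embeddings of $N$ are classified by the linking numbers of the cores, and that these are arbitrary.

For links of $2$-spheres in $\RR^5$ this is Haefliger's theorem \cite{Ha}. Their normal bundles are trivial, and have unique oriented trivializations up to homotopy because $\pi_2(\SO(3))=0$. It remains to join the copies of $S^2\times D^3$ to a central ball by $1$-handles. The cores of these handles are unique up to isotopy, since the complement of the link is simply connected and $5$-dimensional. Each has two framings. They are exchanged by rotating the adjacent $S^2\times D^3$ once, about the axis of $D^3$ through the attaching point.
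\end{proof}

Let $\imath_A:M\hookrightarrow\RR^5$ be the restriction of an embedding with Seifert form $A$. It is well defined up to isotopy. The manifold $W^+=W\#(S^2\times S^2)$ is again an even $2$-handlebody bounded by $(M,\sigma)$, and $H_2(W^+)=H_2(W)\oplus U$.

\begin{lemma}\label{enlarge}
If $A^+$ is an enlargement of $A$, then $\imath_{A^+}\simeq\imath_A$.
\end{lemma}

\begin{proof}
Suppose $A^+(\cdot,a)=0$. Attach a trivial $2$-handle to the top of $W\times[0,1]$, obtaining $N=(W\times[0,1])\,\natural\,(S^2\times D^3)$. The top of $N$ is $W^+$. The class $a$ is the belt sphere, which bounds in $N$, and $b$ is homologous in $N$ to the new core $S$. By the proof of Lemma \ref{unique}, we can embed $N$ so that $W\times0$ has Seifert form $A$ and $\lk(v,S)=A^+(v,b)$ for all $v\in H_2(W)$.

Let $A'$ be the resulting Seifert form of $W^+$. Positive push-offs from $W^+$ lie outside $N$, so $A'(\cdot,a)=0$. Also $A'$ restricts to $A$, and $A'(v,b)=A^+(v,b)$ for $v\in H_2(W)$. These data and the symmetrization determine the form, so $A'=A^+$. The two boundary embeddings are isotopic along $M\times[0,1]$.

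If instead $A^+(a,\cdot)=0$, attach the handle on the negative side of $W$.
\end{proof}

\begin{lemma}\label{natural}
Let $\tau$ be an orientation-preserving diffeomorphism of $M$ fixing $\sigma$. Then $\tau_*\in\Or(D(H_2(W)))$. If $g\in\Or(H_2(W))$ satisfies $\bar g=\tau_*$, then
$$\imath_A\circ\tau\simeq\imath_{g^*A}$$
for every Seifert form $A$ on $H_2(W)$.
\end{lemma}

\begin{proof}
The closed manifold $Z=W\cup_\tau(-W)$ is spin, so its intersection form is even. Let $x\in H_1(M)$ be a torsion class, and choose $\xi,\xi'\in H_2(W,M)$ with boundaries $x$ and $\tau_*x$. They fit together to give a class in $H_2(Z)$ of square $Q(\xi,\xi)-Q(\xi',\xi')$, with $Q$ extended rationally. This number is even, so $q(\tau_*x)=q(x)$.

Now suppose $\bar g=\tau_*$. Both $g$ and $\tau_*$ preserve the intersection pairing between $H_2(M)$ and $H_1(M)$, so they also agree on $H_2(M)$. Boyer's theorem \cite[Theorem 0.7, Proposition 0.8]{Bo} says that such a compatible pair $(\tau,g)$ is induced by a homeomorphism $F$ of $W$, provided that $Z$ has even intersection form.

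By stable smoothing \cite[Theorem 8.6]{FQ} (cf.\ \cite{Ga}), the only obstruction to $F\#\id$ being pseudo-isotopic, relative to the boundary, to a diffeomorphism of $W\#m(S^2\times S^2)$ for some $m$ lies in $H^3(W,M;\ZZ/2)$. This group is zero. We obtain a diffeomorphism $F'$ which restricts to $\tau$ and induces $g\oplus\id$.

Embed $W\#m(S^2\times S^2)$ by a map $j$ with Seifert form $A\oplus E^{\oplus m}$, where $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Then $j\circ F'$ has Seifert form $g^*A\oplus E^{\oplus m}$ and restricts to $j|_M\circ\tau$. Lemma \ref{enlarge} completes the proof.
\end{proof}

\begin{prop}\label{criterion}
Suppose $H_2(W)=R\oplus L$, where $R$ is the radical and $L$ has $U$ as an orthogonal summand. Let $A$ be a full Seifert form on $L$, extended by zero on $R$. Then $\imath_A\circ\tau\simeq\imath_A$ for every orientation-preserving diffeomorphism $\tau$ of $M$ fixing $\sigma$.
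\end{prop}

\begin{proof}
Put $\Lambda=R\oplus L$, and consider the subgroup
$$G=\{h\in\Or(\Lambda)\mid\imath_{(hg)^*A}\simeq\imath_{g^*A}\text{ for all }g\in\Or(\Lambda)\}.$$
It contains all isometries of $A$. We claim that it maps onto $\Or(D(\Lambda))$.

The group $\Or(D(\Lambda))$ is generated by $\GL(R^*)$, $\mathrm{Hom}(R^*,D(L))$ and $\Or(D(L))$. The first two are induced by the isometries
$$(r,v)\mapsto(\alpha r+\beta v,\,v),\qquad\alpha\in\GL(R),\quad\beta\in\mathrm{Hom}(L,R),$$
of $A$; note that every homomorphism $R^*\to D(L)$ lifts to $L^*$. Since $A$ is full on $L$, it remains to realize $\bar r_e$ for each admissible $e$.

By (L2), choose $h\in\Or(L)$ with $\bar h=\bar r_e$. Take $A_1,A_2,k$ from Lemma \ref{twoEnlargements}. Extend the forms by zero, and $h,k$ by the identity, on $R$. For $g\in\Or(\Lambda)$, the forms
$$A_1'=(hg\oplus\id)^*A_1,\qquad A_2'=(g\oplus\id)^*A_2$$
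on $H_2(W^+)$ are enlargements of $(hg)^*A$ and $g^*A$. Moreover $A_2'=c^*A_1'$, where
$$c=(hg\oplus\id)^{-1}\,k\,(g\oplus\id),$$
and $\bar c=\id$ because $\bar k=\bar h$. Lemma \ref{enlarge}, together with Lemma \ref{natural} for $W^+$ and the identity of $M$, gives
$$\imath_{(hg)^*A}\simeq\imath_{A_1'}\simeq\imath_{A_2'}\simeq\imath_{g^*A}.$$
So $h\in G$, which proves the claim.

Given $\tau$, we can now choose $h\in G$ with $\bar h=\tau_*$. Then $\imath_A\circ\tau\simeq\imath_{h^*A}\simeq\imath_A$.
\end{proof}

\section{Existence of full Seifert forms}\label{Sec-full}

This section is devoted to the following algebraic statement.

\begin{prop}\label{existence}
Every nonsingular quadratic form on a finite abelian group $D$ is the discriminant form of a nondegenerate lattice carrying a full Seifert form.
\end{prop}

By the observation after Definition \ref{full}, we may treat one prime at a time. At odd primes, admissible reflections suffice.

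\begin{lemma}\label{odd}
Proposition \ref{existence} holds if $m=|D|$ is a power of an odd prime $\ell$.
\end{lemma}

\begin{proof}
By (L1), choose a lattice $L$ with discriminant form $D$, and any Seifert form $A_0$ on it. Put $S=A_0-A_0^t$ and
$$A=\tfrac12(Q+mS)=A_0+\tfrac{m-1}{2}S.$$
This is again a Seifert form. Suppose the reflection in a primitive vector $e\in L_\ell$ preserves $L_\ell$. Then $Q(e,e)$ divides $Q(e,L_\ell)$. Thus $e/Q(e,e)\in L_\ell^\#$, and so $Q(e,e)$ also divides $m$ in $\ZZ_\ell$. As $2$ is a unit, $e$ is admissible for $A$. By (L3), $A$ is full.
\end{proof}

At the prime $2$ we also need global isometries. We produce them at the cost of an unwanted cyclic group of odd order, which the next lemma removes.

\begin{lemma}\label{glue}
Let $A_0$ be a Seifert form on a nondegenerate lattice $L_0$. Suppose $D(L_0)=D\oplus C$, where $D$ is a $2$-group and $C$ is cyclic of odd order. Then there is a Seifert form $A$, on a lattice with discriminant form $D$, such that $\Gamma(A)$ contains the projection of $\Gamma(A_0)$ to $\Or(D)$.
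\end{lemma}

\begin{proof}
Let $m=|C|$. For each prime $\ell\mid m$, choose a lattice $P^\ell$ with discriminant form $(C_\ell,-q)$, and a Seifert form on it. Let $(L_1,A_1)$ be the orthogonal sum of these with $(L_0,A_0)$. The diagonal of $C\oplus C\subset D(L_1)$ is isotropic. Its preimage in $L_1^\#$ is an even lattice $L$, containing $L_1$ with index $m$, and $D(L)=D$.

Put $S=A_1-A_1^t$ and $A=\frac12(Q+m^2S)$. For $v,w\in L$,
$$m^2S(v,w)=S(mv,mw)\equiv Q(mv,mw)\equiv Q(v,w)\pmod2,$$
so $A$ is a Seifert form on $L$.

An isometry $g$ of $A_0$ acts on each $C_\ell$ by a sign $\epsilon_\ell$, since $C_\ell$ is cyclic of odd prime power order and carries a nonsingular form. Extend $g$ by $\epsilon_\ell$ on $P^\ell$. The extension preserves $Q$, $S$ and the diagonal. So it is an isometry of $(L,A)$, and it acts on $D$ as $g$ does.

Finally, $L\otimes\ZZ_2=L_1\otimes\ZZ_2$ and $A=A_1+\frac{m^2-1}{2}S$. Hence vectors of $L_0\otimes\ZZ_2$ admissible for $A_0$ remain admissible for $A$. Admissible reflections at odd primes act trivially on $D$.
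\end{proof}

\begin{lemma}\label{dyadic}
Let $B$ be a symmetric $r\times r$ matrix over $\ZZ_2$ with $\det B\neq0$, and let $K$ be the lattice with Gram matrix $2B$. There is a nondegenerate lattice $L_0$ with a Seifert form $A_0$ such that:
\begin{enumerate}
\item $L_0\otimes\ZZ_2\cong K$, and the odd part of $D(L_0)$ is cyclic;
\item the isometries of $A_0$ and the reflections in admissible vectors of $L_0\otimes\ZZ_2$ generate a dense subgroup of $\Or(L_0\otimes\ZZ_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a change of basis, $B$ is a sum of $1\times1$ blocks and of blocks
$$2^k\begin{pmatrix}2\epsilon&1\\1&2\epsilon\end{pmatrix},\qquad k\geq0,\quad\epsilon\in\{0,1\}$$
(cf.\ \cite[Proposition 1.8.1]{Ni}). For $N$ large, every symmetric matrix congruent to $B$ modulo $2^N$ is isometric to $B$ over $\ZZ_2$. Call an integral symmetric matrix $B'$ a \emph{tridiagonal model} if $B'\equiv B\bmod2^N$, it is tridiagonal, and the entries next to its diagonal are powers of $2$. Such models exist: replace the zeros next to the diagonal by $2^N$. The diagonal entries are constrained only modulo $2^N$. One of the $(r-1)\times(r-1)$ minors of $B'$ is a power of $2$. So $B'$ has corank at most one modulo every odd prime, and $A_0=B'$ satisfies (1). If $r=1$ it also satisfies (2), since $\Or(K)=\{\pm1\}$.

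\medskip\noindent\emph{Case 1: $r\geq3$.} Choose a tridiagonal model $A_0=B'$ with $b_{11}>0>b_{22}$ and with $\det B'\equiv3\bmod9$. This is possible because the leading principal minors satisfy
$$\Delta_i=b_{ii}\Delta_{i-1}-b_{i-1,i}^2\Delta_{i-2};$$
choose the $b_{ii}$ successively, keeping $\Delta_1,\dots,\Delta_{r-1}$ prime to $3$. We show that $\Or(L_0)$ alone is dense, by the usual spinor norm argument.

Give $V=L_0\otimes\QQ$ the form $B'$, and let $\delta=(\det,\theta)$, where $\theta$ is the spinor norm. Since $V$ is indefinite of dimension at least $3$, the map $\delta:\Or(V)\to\{\pm1\}\times\QQ^*/\QQ^{*2}$ is onto \cite[101:8]{OM}. For odd $\ell$, the lattice $L_0\otimes\ZZ_\ell$ has a unimodular summand of rank at least $2$, and such a summand represents all units. Reflections in it show that $\delta(\Or(L_0\otimes\ZZ_\ell))$ contains $(\pm1,u)$ for every unit $u$. For $\ell=3$ there is also an orthogonal summand of rank one and valuation one, so $\delta$ is onto on $\Or(L_0\otimes\ZZ_3)$.

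Let $g_2\in\Or(L_0\otimes\ZZ_2)$. Represent $\theta(g_2)$ by some $c\in\{\pm1,\pm2,\pm3,\pm6\}$; these numbers represent all square classes of $\QQ_2^*$. Choose $\gamma_0\in\Or(V)$ with $\delta(\gamma_0)=(\det g_2,c)$. For each of the finitely many odd $\ell$ such that $\gamma_0$ does not preserve $L_0\otimes\ZZ_\ell$, choose $g_\ell\in\Or(L_0\otimes\ZZ_\ell)$ with $\delta(g_\ell)=\delta(\gamma_0)$. At these primes and at $2$, the element $\gamma_0^{-1}g_\ell$ lies in the kernel of $\delta$. Strong approximation for this kernel \cite[104:4]{OM} gives $\gamma_1\in\Or(V)$ which is arbitrarily close to $\gamma_0^{-1}g_\ell$ at these primes and at $2$, and which preserves $L_0\otimes\ZZ_\ell$ at all others. Then $\gamma_0\gamma_1\in\Or(L_0)$ approximates $g_2$.

\medskip\noindent\emph{Case 2: $B$ is a single $2\times2$ block.} Take
$$A_0=2^{k+1}\begin{pmatrix}\epsilon&1\\0&\epsilon\end{pmatrix}.$$
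The odd part of $D(L_0)$ has order $1$ or $3$. In dimension two every isometry of determinant $-1$ is a reflection, and interchanging the basis vectors is one. So $\Or(K)$ is generated by reflections. If the reflection in a primitive $e$ preserves $K$, then $A_0(e,e)$ divides $Q(e,K)=2^{k+1}\ZZ_2$. All values of $A_0$ are divisible by $2^{k+1}$, so $e$ is admissible.

\medskip\noindent\emph{Case 3: $r=2$ and $B$ is diagonal.} We shall take $A_0$ symmetric, so $e$ will be admissible exactly when $B(e,e)$ divides $B(e,K)$. Write $B=2^kB_1$, with $B_1$ integral and with an orthogonal basis $e_1,e_2$ such that $B_1(e_1,e_1)$ is a unit. The vectors $e_1,e_2$ are admissible, as is every vector of unit $B_1$-norm.

Suppose first that $g\in\Or(K)$ is the identity modulo $2$. The vectors $e_\pm=\frac12(ge_1\pm e_1)$ lie in $K$ and are orthogonal, and their $B_1$-norms add up to a unit. One of them therefore has unit norm. Reflection in it sends $ge_1$ to $\pm e_1$, and hence $ge_2$ to $\pm e_2$. So $g$ is a product of admissible reflections.

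The image of $\Or(K)$ in $\GL(K/2K)$ fixes the nonzero linear form $v\mapsto B_1(v,v)\bmod2$, so its order is at most $2$. If it is trivial, any tridiagonal model will do. Otherwise, composing with $r_{e_1}$ if necessary, we find a reflection $\rho\in\Or(K)$ and $v\in K$ with $\rho v\not\equiv v\bmod2K$. Then $v,\rho v$ is a basis, in which $B$ has the shape $\left(\begin{smallmatrix}\alpha&\beta\\\beta&\alpha\end{smallmatrix}\right)$. Approximate $\alpha,\beta$ by integers with no common odd prime factor, and let $A_0$ be the resulting matrix. Then (1) holds. Interchanging the basis vectors is an isometry of $A_0$ which is nontrivial modulo $2$, so (2) holds as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{existence}]
By Lemma \ref{odd}, we may assume that $D$ is a nontrivial $2$-group. Realize it by a lattice, tensor with $\ZZ_2$, and discard the unimodular Jordan summand. The remaining lattice $K$ has discriminant form $D$ and a Gram matrix of the form $2B$. By Lemma \ref{dyadic} and (L3), we obtain $A_0$ such that $\Gamma(A_0)$ projects onto $\Or(D)$. Lemma \ref{glue} now gives a full form.
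\end{proof}

\section{Embedded $3$-manifolds in $\RR^5$}\label{Sec-three}

\begin{proof}[Proof of Theorem \ref{main}]
By Kaplan's theorem \cite{Ka}, $(M,\sigma)$ bounds an even $2$-handlebody $W$. Write $H_2(W)=R\oplus L_W$, with $R$ the radical. Proposition \ref{existence} gives a lattice $L$ with a full Seifert form $A$ and with the same discriminant form as $L_W$. By (L1) the signatures agree modulo $8$. Add copies of $\pm E_8$ to $L$ to make them equal. Then add copies of $U$ to $L$, at least one, and copies of $S^2\times S^2$ to $W$, to make the ranks equal. With any Seifert forms on the new summands, $A$ remains full. By (L2) we may identify $L_W$ with $L$.

Let $\imath=\imath_A$, which induces $\sigma$. If $\tau$ fixes $\sigma$, then $\imath\circ\tau\simeq\imath$ by Proposition \ref{criterion}. Isotopy extension gives a compactly supported isotopy of $\RR^5$ whose final map $\tilde\tau$ satisfies $\tilde\tau\circ\imath=\imath\circ\tau$. So the stabilizer of $\sigma$ lies in $\esg_\diff(\imath)\leq\esg_\topo(\imath)$. The reverse inclusion is \cite[Proposition 1.1]{DLWY}.

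For the last assertion we argue as in \cite{SST}. Let $\imath'$ be any embedding inducing $\sigma$, with Seifert hypersurface $\Sigma$. Rokhlin's theorem gives $\sig(\Sigma)\equiv\sig(W)\bmod16$. The punctured K3 surface is an even $2$-handlebody \cite[\S8.3]{GS}. Summing with copies of it, in either orientation, we may arrange at the start that $\sig(W)=\sig(\Sigma)$.

The two embeddings, with their Seifert framings, trivialize $TM\oplus\RR^2$. The trivializations give the same spin structure, so they differ by an element of $\pi_3(\SO(5))\cong\ZZ$. This element is detected by
$$p_1(\Sigma\cup-W)=3(\sig(\Sigma)-\sig(W))=0.$$
So the trivializations are homotopic, and $\imath,\imath'$ are regularly homotopic by the Smale--Hirsch theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{complete}]
Every extendable subgroup lies in the stabilizer of a spin structure by \cite[Proposition 1.1]{DLWY}. Every such stabilizer is an extendable subgroup by Theorem \ref{main}. This gives (1) and (3). For (2), a mapping torus is spin exactly when its monodromy preserves orientation and fixes a spin structure of the fiber.
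\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
A mod $2$ homology sphere has only one spin structure, and the Lie-group spin structure of $T^3$ is fixed by $\mcg(T^3)$ \cite[Lemma 5.1]{DLWY}. On $\#^g(S^1\times S^2)$, the twist along a nonseparating sphere shifts every spin structure by the dual class. So the $2^g$ spin structures form one orbit.

For $g\geq2$, every mapping class of $F_g\times S^1$ has a representative $(x,u)\mapsto(\phi(x),\pm u+f(x))$, with $S^1=\RR/\ZZ$ and $f:F_g\to S^1$ \cite{Wd}. The spin structures pulled back from $F_g$ are permuted as $\phi$ permutes those of $F_g$. They form two orbits, distinguished by the Arf invariant, of sizes $2^{2g-1}\pm2^{g-1}$ \cite[Lemmas 4.1, 4.2]{DLWY}. The other $2^{2g}$ spin structures differ from these by $du$. The map $(x,u)\mapsto(x,u+f(x))$ shifts them by $[f]\bmod2$, so they form a single orbit.
\end{proof}

\section{Embedded $p$-manifolds in $\RR^{p+2}$ for $p\geq4$}\label{Sec-high}

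In higher dimensions the first Pontryagin class gives a further obstruction. Write $M_\tau$ for the mapping torus of $\tau$.

\begin{lemma}\label{pontryagin}
Let $p\geq4$, and let $\tau$ be an orientation-preserving diffeomorphism of $M$. If $[\tau]\in\esg_\topo(\imath)$ for some $\imath$, then $p_1(M_\tau)=0$ in $H^4(M_\tau;\QQ)$.
\end{lemma}

\begin{proof}
Extend $\tilde\tau$ to $S^{p+2}$, and let $Y$ be its mapping torus. This topological manifold has $H^2(Y;\QQ)=H^4(Y;\QQ)=0$, and contains $M_\tau$ as a locally flat oriented submanifold of codimension two. By \cite{KS1}, $M_\tau$ has a normal $2$-plane bundle $\nu$. Its rational Euler class is restricted from $Y$ and so vanishes; hence $p_1(\nu)=0$ rationally. The total space of $\nu$ is open in $Y$. Rational Pontryagin classes are defined for topological manifolds and are natural under open inclusions, by Novikov's theorem (cf.\ \cite{KS2}). Thus $p_1(M_\tau)$ is the restriction of $p_1(Y)=0$.
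\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
By Lemma \ref{pontryagin}, it suffices to find $M$ and $\tau$, fixing all spin structures, with $p_1(M_{\tau^k})$ rationally nonzero for every $k\neq0$.

For $p\geq5$, take $M=S^3\times S^{p-3}$, which has a unique spin structure. Let $\tau(x,y)=(x,\alpha(x)y)$, where $\alpha:S^3\to\SO(3)\subset\SO(p-2)$ is the double covering. Then $M_{\tau^k}$ is the sphere bundle of a vector bundle $\xi$ over $S^3\times S^1$ with $p_1(\xi)=\pm4k$. The rational Euler class of $\xi$ vanishes, so pulling back to $M_{\tau^k}$ is injective on rational cohomology. Since the base is parallelizable, $p_1(M_{\tau^k})$ is the pull-back of $p_1(\xi)$, and is nonzero.

For $p=4$, let $X$ be the K3 surface, $X^\circ$ the complement of a ball in it, and
$$M=(S^1\times S^3)\,\#\,X\,\#\,(-X).$$
By Lemma \ref{unique}, $X^\circ\times[0,1]$ embeds in $\RR^5$, and so does $S^1\times D^4$. Hence $M$, the boundary of their boundary connected sum, is a hypersurface of $\RR^5$.

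Choose $\chi:S^3\to[0,1]$ equal to $1$ near a point $x_1$ and to $0$ near a point $x_0$. Attach $X$ at $(0,x_1)$ and $-X$ at $(0,x_0)$. The map $(u,x)\mapsto(u+\chi(x),x)$ is the identity near both points, so it defines a diffeomorphism $\tau$ of $M$, which slides $X$ once around $S^1$. It is the identity near a circle generating $H_1(M)$, so it fixes both spin structures.

The mapping torus $M_{\tau^k}$ is obtained from $(S^1\times S^3)\times S^1$ by replacing tubular neighborhoods of the curves
$$c_1(s)=(\pm ks,x_1,s),\qquad c_0(s)=(0,x_0,s)$$
by $S^1\times X^\circ$ and $S^1\times(-X^\circ)$, respectively. The hypersurface $\{u=\frac12\}$ misses $c_0$, and meets $c_1$ transversely in $|k|$ points of the same sign. It therefore gives a two-sided hypersurface $(S^3\times S^1)\#|k|X$ in $M_{\tau^k}$, of signature $\pm16k$. By the signature theorem, $p_1(M_{\tau^k})$ takes the value $\pm48k$ on it.
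\end{proof}

\end{document}
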